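\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Abs}[1]{\Vert #1\Vert}
\newcommand{\can}[2]{\langle #1,#2\rangle}
\newcommand{\dG}{d_\Gamma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eval}{\mathrm{eval}}
\newcommand{\val}{\mathrm{val}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{SLP compression for solutions of equations in hyperbolic groups
without canonical representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Diekert, Kharlampovich and Mohajeri Moghaddam proved that if a system of
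equations of size $s$ over a torsion-free hyperbolic or toral relatively
hyperbolic group has a solution of length $N$, then some solution is produced
by a straight-line program (SLP) of size polynomial in $s+\log N$. Their proof
rests on the canonical representatives of Rips--Sela and Dahmani. We give a
self-contained proof which replaces that theory by one cut-and-paste argument
in the Cayley graph. The argument applies to every shortest solution, it allows
inequalities in both classes of groups, and for $\delta$-hyperbolic groups the
size of the SLP is polynomial in $\delta$, where the earlier bounds were singly
or doubly exponential. We include a short proof of their theorem on free
products of abelian groups with extended Parikh-constraints.
\end{abstract}

\section*{Introduction}
Plandowski and Rytter \cite{PR} showed that a shortest solution of a word
equation has a description of size polynomial in the size of the equation and
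in $\log N$, where $N$ is the length of the solution. An exponential bound on
$N$ would therefore put the satisfiability problem in NP. With the same goal for
groups in mind, Diekert, Kharlampovich and Mohajeri Moghaddam \cite{DKM} proved
compression by straight-line programs in three settings: free products of
abelian groups with constraints \cite[Thms.~4.3, 4.4]{DKM}, torsion-free
hyperbolic groups \cite[Thm.~5.3, Cor.~5.5]{DKM}, and toral relatively
hyperbolic groups \cite[Thm.~6.3]{DKM}.

In the last two settings their proof lifts a solution to a free group or a free
product, and compresses it there. The lifting is the difficult step. It needs
the canonical representatives of Rips and Sela \cite{RS} and of Dahmani
\cite{Dah06,Dah09}, together with new estimates for the cylinders, slices,
channels and cones from which these are built. Other work on equations in
hyperbolic groups takes the same route \cite{DG,CE}. A different construction of
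cylinders is known for residually finite hyperbolic groups \cite{PSZ}, but we
know of no earlier proof of the compression theorems which avoids the lifting.

In this paper the solution stays in the group. The principle behind \cite{PR} is
that a factor of a solution can be carried from one occurrence of a variable to
another until it meets one of a few distinguished positions, the \emph{cuts}. If
it never meets one, all its copies can be deleted. In a hyperbolic group each
move across a triangle causes an error of about $\delta$, and there may be $N$
moves. Our main observation is that the total error is nevertheless small: the
triangles which are crossed form a polygon, and a polygon with $N$ sides is
$\Oh(\delta\log N)$-slim. So the principle survives for factors of more than
logarithmic length, and shorter factors need no compression. The copies to be
deleted can get in each other's way only if the factor is periodic, and then it
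is easy to compress.

Section~\ref{sec:prelim} contains standard facts on slim triangles.
Section~\ref{sec:comp} turns the principle into an SLP, and
Section~\ref{sec:free} applies this to free products. The main argument is in
Section~\ref{sec:hyp}, which does not depend on Section~\ref{sec:free}.
Section~\ref{sec:toral} checks its two hypotheses for toral relatively hyperbolic
groups. The theorems of \cite{DKM} are recovered in Theorem~\ref{thm:free},
Corollary~\ref{cor:hyp} and Theorem~\ref{thm:toral}. Unlike canonical
representatives, the method does not provide a decision procedure.

Several ideas are borrowed. Doubling the neighborhoods of cuts is due to
\cite{PR}; compare the string attractors of \cite{KP}. The programs of
Section~\ref{sec:comp} are a coarse version of Hagenah's interval grammars
\cite{Hag}, and they are related to the tethered programs of Holt, Lohrey and
Schleimer \cite{HLS}. The blocks of Section~\ref{sec:free} play the role of the
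maximal free intervals of \cite{DGH,DKM}. Tracks go back to Dunwoody \cite{Dun},
and Delzant \cite{Del} used them in hyperbolic groups by way of canonical
representatives.

\section{Preliminaries}\label{sec:prelim}
\subsection{Equations and straight-line programs}\label{sec:eq}
Let $G$ be a group with a finite generating set $\Gamma=\Sigma\cup\Sigma^{-1}$.
We write $\ov g=g^{-1}$, we denote by $|g|$ the word length over $\Gamma$, and
we put $\dG(x,y)=|x^{-1}y|$. Logarithms have base $2$. A \emph{straight-line
program} (SLP) is an acyclic context-free grammar over $\Gamma$ with one rule for
each variable. A variable $X$ produces a single word $\eval(X)$. The size of the
SLP is the total length of its rules.

Let $\Phi$ be a Boolean formula of equations $U_i=V_i$, where $U_i,V_i$ are words
in constants from $\Gamma$ and in variables. The variables of $\Phi$ form a set
$\Omega_+$, and $\Omega$ consists of these and their formal inverses. The
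\emph{size} $\Abs\Phi$ is $|\Gamma|$ plus the total length of the equations. The
\emph{length} of a solution $\sigma:\Omega\to G$ is
$N=\sum_{X\in\Omega}(1+|\sigma(X)|)$. A solution of least length is
\emph{minimal}.

Given $\sigma$, we pass to a \emph{triangular system} $\cT$ in the usual way.
Replace each constant $a$ by a fresh variable $Y$ with the constraint $Y=a$. Write
each equation as $Y_1\cdots Y_k=1$ and replace it by the equations
$Z_{i-1}Y_i\ov{Z_i}=1$, where $Z_0,\ldots,Z_k$ are fresh. Add the constraint
$Z_0=1$, and add $Z_k=1$ or $Z_k\neq1$ according to whether $\sigma$ satisfies the
equation. Then $\cT$ has $\Oh(\Abs\Phi)$ equations, each in three different
variables, and $\sigma$ extends to a solution of length $\Oh(\Abs\Phi^2N)$. A
solution of $\cT$ is determined by its values on the old variables, and it gives
the equations of $\Phi$ the same truth values as $\sigma$ does.

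A \emph{shortening} of $\sigma$ is a solution $\sigma'\ne\sigma$ of $\cT$ such that
$|\sigma'(X)|<|\sigma(X)|$ whenever $\sigma'(X)\neq\sigma(X)$. If $\sigma$ is a minimal
solution of $\Phi$, then it has no shortening.

\subsection{Slim triangles}
To treat all groups at once, we fix a symmetric, possibly infinite set of
\emph{letters} $\Delta$ with $\Gamma\subseteq\Delta\subseteq G\setminus\{1\}$. Its word
metric is $d\leq\dG$. Distances and geodesics refer to $d$ unless we say
otherwise. A geodesic $[x,y]$ is viewed as a sequence of vertices, and its
subpaths are \emph{segments}. We assume the following for integers
$\nu,\eta,\kappa\ge1$.
\begin{itemize}
\item[(A1)] Each vertex on a side of a geodesic triangle is within
$\dG$-distance $\nu$ of a vertex on one of the other two sides.
\item[(A2)] Each letter $u$ is represented by a word over $\Gamma$ of length at
most $\eta|u|$ which has an SLP of size $\Oh(\kappa\log(2|u|))$.
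\end{itemize}
The main example is a $\delta$-hyperbolic group with $\Delta=\Gamma$. Then $d=\dG$,
$\nu=\delta$ and $\eta=\kappa=1$. (We always take $\delta$ to be a positive integer.)
Throughout, $D=64\nu^2$.

The three lemmas of this section are well known, see \cite{GH} and
\cite[Lem.~8.8]{Hru}. We prove them in order to have explicit constants.

\begin{lemma}\label{lem:chain}
Let the endpoints of a geodesic $\gamma$ be joined by a chain of at most $2^j$
geodesics, where $j\geq1$, and let $v\in\gamma$.
\begin{enumerate}
\item The vertex $v$ is within $\dG$-distance $j\nu$ of the chain.
\item Let $\gamma'$ be a member of the chain. If $v$ has distance more than $5j\nu$
from all other members and from the endpoints of $\gamma$, then $v$ is within
$\dG$-distance $2\nu$ of $\gamma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), halve the chain and use (A1) and induction. For (b), let $v_-,v_+$ be
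the two vertices of $\gamma$ at distance $4j\nu$ from $v$. By (a) they are within
$j\nu$ of vertices $w_-,w_+$ of the chain, and these must lie on $\gamma'$. The
geodesics $[v_\pm,w_\pm]$ have distance at least $3j\nu>2\nu$ from $v$. Now apply
(a) to $[v_-,v_+]$ and the chain $[v_-,w_-]$, $[w_-,w_+]\subseteq\gamma'$,
$[w_+,v_+]$.
\end{proof}

The Gromov product is $(x|y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$. In a triangle with
corners $x,y,z$, the \emph{internal point} of $[x,y]$ has distance $(y|z)_x$ from
$x$, and hence distance $(x|z)_y$ from $y$. The number $\can uv=(u^{-1}|v)_1$ measures
the cancellation in a product $uv$.

\begin{lemma}\label{lem:gromov}
\begin{enumerate}
\item If $v\in[x,y]$ is within distance $r$ of $[x,z]$, then
$d(x,v)\le(y|z)_x+r$.
\item We have $(x|z)_w\geq\min\{(x|y)_w,(y|z)_w\}-4\nu$.
\item If $k\geq1$, and $d(1,g_i)>24\nu$ and $\can{g_i}{g_{i+1}}\leq8\nu$ for all $i$,
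then $g_1\cdots g_k\neq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $d(v,z)\le d(x,z)-d(x,v)+2r$ and $d(y,v)=d(x,y)-d(x,v)$. The sum of
these two distances is at least $d(y,z)$.

(b) There are equal or adjacent vertices $v,v'\in[x,y]$ within $\nu$ of $[w,x]$ and
$[w,y]$, respectively. Add $d(w,v)+d(v,x)\leq d(w,x)+2\nu$ to the same inequality
for $v'$ and $y$. This gives the second half of
$(x|y)_w\le d(w,[x,y])\le(x|y)_w+3\nu$, and the first half is the triangle
inequality. Finally, $d(w,[x,z])\geq d(w,[x,y]\cup[y,z])-\nu$ by (A1).

(c) Let $x_i=g_1\cdots g_i$. We claim that $\can{x_i}{g_{i+1}}\le12\nu$. This is clear
for $i=1$. For $i>1$, induction gives
$(g_i^{-1}|x_i^{-1})_1=d(1,g_i)-\can{x_{i-1}}{g_i}>12\nu$, and the claim follows from
(b) for $g_i^{-1},x_i^{-1},g_{i+1}$. Hence $d(1,x_i)$ is strictly increasing.
\end{proof}

The next lemma is trivial if $\Delta=\Gamma$. The proof follows an argument of
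Bowditch \cite{Bow}.

\begin{lemma}\label{lem:add}
If $v\in[x,y]$, then $\dG(x,v)+\dG(v,y)\leq\dG(x,y)+20\nu^2$.
\end{lemma}
\begin{proof}
Let $z_0,\ldots,z_n$ be a $\dG$-geodesic from $x$ to $y$. Let $\mu$ be the maximum
of $\dG(w,\{z_i,\ldots,z_l\})$ over all $i\le l$ and all vertices $w$ of geodesics
$[z_i,z_l]$. It is finite by Lemma~\ref{lem:chain}(a), and it suffices to show
$\mu\le10\nu^2$. Choose $i,l,w$ which attain the maximum, and $i\le k\le l$ with
$\dG(w,z_k)=\mu$. Put $t=2\mu+2\nu+1$, $i'=\max\{i,k-t\}$ and $l'=\min\{l,k+t\}$.
Then $w$ is within $\dG$-distance $2\nu$ of $[z_i,z_{i'}]$, $[z_{i'},z_{l'}]$ or
$[z_{l'},z_l]$. The first geodesic can be omitted if $i=i'$. It can also be omitted
if $i<i'$, since otherwise $\dG(z_k,\{z_i,\ldots,z_{i'}\})\le2\mu+2\nu<t$. The same
holds for the third. Lemma~\ref{lem:chain}(a) for the second yields
$\mu\leq2\nu+\nu\lceil\log 2t\rceil$. If $\mu>10\nu^2$, then $2t\le8\mu$ and we obtain
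$\sqrt{10\mu}\leq6+\log\mu$, which is false for $\mu\geq10$.
\end{proof}

\section{Compression of geodesics}\label{sec:comp}
In this section all geodesics are labeled by letters $u$ with $|u|\le M$, for a
fixed $M\geq2$. A geodesic $\gamma$ \emph{covers} a set $I\subseteq G$ if every
$v\in I$ is within $\dG$-distance $2\nu$ of a vertex of $\gamma$. We choose one such
vertex and call it the \emph{shadow} of $v$. Passing to shadows changes distances
by at most $4\nu$, in either metric.

\begin{definition}
A \emph{program} of size $S$ is a list of geodesics $\gamma_1,\ldots,\gamma_S$. Each
member has length at most $1$, or it is divided into at most three segments, its
\emph{pieces}, each of which is covered by a translate of an earlier member. The
\emph{cost} of a geodesic is the least size of a program which contains it.
\end{definition}

For example, a geodesic of length $L\geq1$ has cost at most $2L$, and passing to a
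segment increases the cost by at most $1$.

\begin{lemma}\label{lem:slp}
For every program of size $S$ there is an SLP of size
$\Oh(\nu^2S^4+\kappa S\log M)$ which, for each member $[x,y]$, produces a word of
length at most $3\eta\,\dG(x,y)$ representing $x^{-1}y$.
\end{lemma}
\begin{proof}
Mark the endpoints of all members and of all pieces. Whenever a vertex of a piece
is marked, mark its shadow, translated back to the earlier member. An interior
vertex of a piece has only one shadow. So the marks lie on $\Oh(S)$ sequences which
descend through the list, and each member carries $\Oh(S)$ marks.

For each ordered pair $u,v$ of marks on a member $\gamma_i$ we introduce a variable
which represents $u^{-1}v$. Let $\ell=\dG(u,v)$. If $\ell\le DS$, its rule spells out
a shortest word. Otherwise, if $\gamma_i$ is a single edge, we use (A2). In the
remaining case $[u,v]$ splits into at most three segments, each inside one piece.
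The label of such a segment equals $c\,w\,c'$ in $G$, where $|c|,|c'|\le2\nu$ and $w$
is represented by the variable for the shadows of its endpoints. The rule is the
product of these at most nine factors, with $c,c'$ spelled out. There are
$\Oh(S^3)$ variables, which gives the bound on the size.

In the last case Lemma~\ref{lem:add} shows that the word lengths of the factors, as
elements of $G$, add up to at most $\ell+40\nu^2+24\nu\leq\ell+D\le(1+1/S)\ell$. By
induction on $i$, each variable produces a word of length at most
$\eta(1+1/S)^i\ell\le3\eta\ell$.
\end{proof}

Now consider a finite family of geodesics with $m$ distinguished vertices in all,
called \emph{cuts}, at least one on each geodesic. For a cut $c$, let $B(c,r)$ be the
segment of its geodesic which consists of the vertices within distance $r$ of $c$.
A segment of length $L$ is \emph{captured} if it is covered by a translate of
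$B(c,2L)$ for some cut $c$.

\begin{lemma}\label{lem:double}
Suppose that each geodesic of the family has at most $N$ vertices, where $N\geq2$,
and that each of their segments is captured or has cost at most $\beta$. Then the
family is contained in a program of size $\Oh(m\beta\log N)$.
\end{lemma}
\begin{proof}
Start with the segments $B(c,2)$, which have cost $\Oh(1)$ each. Suppose that
$B(c,r)$ has been listed for all $c$. The segment $B(c,r+\lfloor r/2\rfloor)$ consists
of $B(c,r)$ and at most two segments of length at most $r/2$. Each of these two is
covered by a translate of some $B(c',r)$, or it can be listed at cost $\beta$. After
$\Oh(\log N)$ rounds we have listed the whole family.
\end{proof}

\section{Free products of abelian groups}\label{sec:free}
Let $G$ be the free product of non-trivial abelian groups $G_\alpha$, $\alpha\in P$.
Let $\Gamma$ be a union of generating sets of the factors, and let $\Delta$ consist of
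all non-trivial elements of the factors. We identify elements of $G$ with reduced
words over $\Delta$; these are the labels of geodesics. By cancelling as far as
possible, we see that $xyz=1$ holds if and only if, as words,
\begin{equation}\label{eq:tripod}
x=p\,a\,\ov q,\qquad y=q\,b\,\ov r,\qquad z=r\,c\,\ov p,
\end{equation}
where $a,b,c\in\Delta\cup\{1\}$ and $abc=1$ in $G$. So (A1) holds with $\nu=1$. Sorting
a shortest word for a letter gives (A2) with $\eta=1$ and $\kappa=|\Gamma|$.

\subsection{Extended Parikh-constraints}
For a reduced word $w$, let $\pi(w)$ record the number of its letters in each
$G_\alpha$, its image in $\prod_\alpha G_\alpha$, and the factors which contain its first
and its last letter. An \emph{extended Parikh-constraint} on $X$ is a condition on
$\pi(\sigma(X))$. It is \emph{alphabetic} if it depends only on the set of factors which
occur, the first factor and the last factor.

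\begin{lemma}\label{lem:parikh}
To each reduced word $w$ with $|w|\leq N$ one can assign a reduced word $f(w)$ such
that $\pi(f(w))=\pi(w)$ and $f(\ov w)=\ov{f(w)}$, all letters $u$ of $f(w)$ satisfy
$|u|\le N^2$, and $f(w)$ has cost $\Oh(|P|^3\log N)$.
\end{lemma}
\begin{proof}
Let $g_1,\ldots,g_k$ be the letters of $w$ in $G_\alpha$. If two different values $g,g'$
occur among them, replace them by $g,\ldots,g,g'',h$. Here $h$ is determined by
keeping the product, and $g''\in\{g,g'\}$ is chosen so that $h\neq1$. Having done this
for all $\alpha$, we are left with $t\le3|P|$ different letters.

View the word as a walk in the complete directed graph on these letters. Divide it
at the first visit to each vertex, and erase closed subwalks from each part. What
remains is a walk $w_0$ with at most $t^2$ edges, with the same endpoints, which visits
every vertex. The multiset of erased edges enters each vertex as often as it leaves
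it. Removing the largest possible multiple of a simple cycle exhausts some edge, so
this multiset is a sum of at most $t^2$ multiples of simple cycles. Insert these into
$w_0$ as powers. The resulting word has the same first letter, last letter and
multiset of two-letter factors as the walk we began with. So it is reduced and has
image $\pi(w)$. It is a product of $\Oh(t^2)$ powers of words with at most $t$ letters,
and repeated squaring bounds its cost.

Use this construction for one word in each pair $w\neq\ov w$, and invert it for the
other. If $w=\ov w\neq1$, then $w=va\ov v$ with a letter $a=\ov a$. In this case apply
the construction to $v$ and invert it for $\ov v$.
\end{proof}

\subsection{Equations with constraints}
\begin{theorem}\label{thm:free}
Let $\Phi$ be a Boolean formula of equations and extended Parikh-constraints over
$G$, with a solution $\sigma$ of length $N$. Then some solution $\sigma'$ with
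$\pi\circ\sigma'=\pi\circ\sigma$ is represented by an SLP of size
$(\Abs\Phi+\log N)^{\Oh(1)}$, with an absolute implied constant. If the constraints are
alphabetic and $\sigma$ is minimal, then we can take $\sigma'=\sigma$.
\end{theorem}
\begin{proof}
Pass to the triangular system, keeping the constraints, and let $N$ denote the new
length. Take disjoint paths labeled by the words $\sigma(X)$, $X\in\Omega_+$. The cuts
are their endpoints and the endpoints of the factors in (\ref{eq:tripod}), for all
equations. Each equation identifies an occurrence of $p$ with the reverse of an
occurrence of $\ov p$, and likewise for $q$ and $r$. Call these identifications and
their inverses \emph{moves}. A vertex is \emph{pinned} if some sequence of moves,
possibly empty, carries it to a cut. The pinned vertices divide the paths into
\emph{blocks}. Each factor in (\ref{eq:tripod}) is a union of blocks, and moves send
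blocks to blocks.

Replace the label $w$ of each block by $f(w)$. The new words are reduced and have the
same images under $\pi$. They factor as in (\ref{eq:tripod}), at the same positions and
with the same $a,b,c$. So they form a solution $\sigma'$, and moves still preserve
labels.

A segment without a pinned vertex lies in a block, so it has cost
$\Oh(|P|^3\log N)$. If a segment has a pinned vertex, carry that vertex to a cut. As
long as the segment contains no cut, it lies in the domain of the next move and can be
carried along. Hence some copy of it contains a cut, and it is captured.
Lemmas~\ref{lem:double} and~\ref{lem:slp} give the SLP.

For the last assertion, consider a reduced word with more than $|P|^2+|P|$ letters. It
has $|P|+1$ consecutive letters none of which is the first from its factor. Two of
them, at positions $i<l$, belong to the same factor. Deleting the positions
$i+1,\ldots,l$ leaves a shorter reduced word which satisfies the same alphabetic
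constraints. A word $va\ov v=\ov{va\ov v}$ is treated by shortening $v$. We could
substitute such shorter words for the blocks, so by minimality each block has
$\Oh(|P|^2)$ letters. Therefore no replacement is needed.
\end{proof}

\section{Hyperbolic groups}\label{sec:hyp}
In this section $G$ is any torsion-free group which satisfies (A1) and (A2). Fix a
solution $\sigma$ of length $N$ of a triangular system $\cT$ as in
Section~\ref{sec:eq}. For each $X\in\Omega_+$ choose a geodesic $\gamma_X$ from $1$ to
$\sigma(X)$. A \emph{side} is a pair $(g,X)\in G\times\Omega_+$, which we view as the
geodesic $g\gamma_X$, to be traversed in either direction. Each equation $XYZ=1$ and each
$g\in G$ define a \emph{triangle} with corners $g$, $g\sigma(X)$, $g\sigma(XY)$ and three
different sides. The group $G$ acts on sides and triangles from the left.

The cuts on $\gamma_X$ are its two endpoints and, for each triangle which has the side
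$(1,X)$, a vertex within $1/2$ of the internal point. Each equation contributes three
cuts. We put
\[
K=N(|\Gamma|+1)^{2\nu},\qquad j=\lceil\log(2K+1)\rceil,\qquad R=11D+5j\nu .
\]
Thus $R=\Oh(\nu^2\log|\Gamma|+\nu\log N)$, and at most $K$ elements of $G$ are within
$\dG$-distance $2\nu$ of a given side.

\subsection{Periodic segments}
A segment $I=[p,q]$ of a side is \emph{periodic} if there is some $g\neq1$ with
$d(p,gp)\leq R$ and $d(q,gq)\leq R$.

\begin{lemma}\label{lem:periodic}
A periodic segment has cost $\Oh(R\log N)$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:double} to $I$ alone, with the cuts $p,q$ and with $\beta=8R$. We
must capture each segment $J\subseteq I$ of length $L>4R$.

Suppose that $i\leq K$ and that $J,gJ,\ldots,g^iJ$ all have distance more than $2R$ from
$\{p,q\}$. Equivalently, $g^iJ$ has distance more than $2R$ from $g^lp$ and $g^lq$ for
$0\le l\le i$. The endpoints of $g^iI$ are joined by the chain which consists of $I$ and
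the geodesics $[g^lp,g^{l+1}p]$ and $[g^lq,g^{l+1}q]$ for $0\le l<i$. The latter have
length at most $R$, so their distance from $g^iJ$ exceeds $R$. By
Lemma~\ref{lem:chain}(b), $I$ covers $g^iJ$.

The supposition fails for $i=K$, since $g$ has infinite order and $I$ cannot cover $K+1$
different vertices. So there is a least $k\le K$ such that $g^kJ$ comes within $2R$ of
some $c\in\{p,q\}$. Let $J'=g^{k-1}J$, or $J'=J$ if $k=0$. Then $J'$ is covered by $I$ and
comes within $3R$ of $c$. Its shadows are within $L+3R+2\nu\leq2L$ of $c$.
\end{proof}

\subsection{Tracks and shortening}
In the next three lemmas $I=[p,q]$ is a non-periodic segment of length $L>4R$ on a side
$e_0$, and $o\in I$ is a vertex within $1/2$ of its midpoint.

\begin{lemma}\label{lem:sep}
If a side covers both $hI$ and $h'I$, where $h\neq h'$, then $d(ho,h'o)>5D$. In
particular, at most $N$ sides cover $I$.
\end{lemma}
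\begin{proof}
The shadows of $hp$ and $hq$ have distance $L/2$ from the shadow of $ho$, up to an error
of $5\nu$. They lie in opposite directions from it, because they are at least $L-4\nu$
apart. The same holds for $h'$. If $d(ho,h'o)\le5D$, it follows that the endpoints of
$h'I$ are, in some order, within $5D+18\nu$ of those of $hI$. Then $g=(h^{-1}h')^2$ moves
each of $p$ and $q$ by at most $10D+36\nu\le R$. As $G$ is torsion-free, $g\neq1$, and $I$
is periodic, a contradiction.

If $(g,X)$ covers $I$, then $\gamma_X$ covers $g^{-1}I$. We have just seen that the shadow
of $g^{-1}o$ on $\gamma_X$ determines $g$. So there are at most $1+|\sigma(X)|$ such sides
for each $X$.
\end{proof}

A \emph{track} is a non-empty set $W$ of sides, all of which cover $I$, such that every
triangle has either no side or exactly two sides in $W$.

\begin{lemma}\label{lem:track}
If $I$ is not captured, then there is a track.
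\end{lemma}
\begin{proof}
Call a vertex or a side \emph{remote} if its distance from $I$ exceeds $R$. The endpoints
of $e_0$ are remote, since $I$ is not captured. Say that two sides are \emph{linked} if
they belong to a triangle whose third side is remote. Let $W$ be the set of all sides
which can be reached from $e_0$ by links.

If $e$ is reached by $k$ links, then the endpoints of $e_0$ are joined by a chain which
consists of $e$ and $k$ remote sides. Indeed, each link replaces one side of a triangle by
the other two. For $k\le N$, Lemma~\ref{lem:chain}(b) shows that $e$ covers $I$. If $W$ had
more than $N$ elements, then $N+1$ of them would be reached by at most $N$ links, contrary
to Lemma~\ref{lem:sep}. Hence $|W|\le N$, and all sides in $W$ cover $I$.

Consider a triangle with corners $x,y,z$ and $[x,y]\in W$. Suppose that neither $[x,z]$ nor
$[y,z]$ is remote. Then each shadow of $I$ on $[x,y]$ is within $L+R+2\nu$ of both. By
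Lemma~\ref{lem:gromov}(a), applied at $x$ and at $y$, it is within $L+R+2\nu<2L-1$ of the
internal point. So $I$ is captured, a contradiction. Thus one of the two sides is remote.
That side does not cover $I$, so it is not in $W$. The other one is linked to $[x,y]$, so
it is in $W$.
\end{proof}

\begin{lemma}\label{lem:short}
If there is a track $W$, then $\sigma$ has a shortening.
\end{lemma}
\begin{proof}
We choose a short segment near $o$ and delete its copies along all translates of $W$.

\emph{The segment.} Let $o_0,\ldots,o_4$ be vertices of $I$, in this order and at intervals
of $D$, with $o_2=o$. Put $u_t=o_{t-1}^{-1}o_t$. Two applications of
Lemma~\ref{lem:gromov}(b) give
\[
0=\can{u_2}{u_3}\geq\min\{\can{u_2}{u_4},\can{u_1}{u_4},\can{u_1}{u_3}\}-8\nu .
\]
So we can fix $1\le r<s\le3$ with $\can{u_r}{u_{s+1}}\leq8\nu$. We shall delete
$[o_r,o_s]$. (This choice matters only for inequalities.)

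\emph{The new values.} For a side $e=[x,y]$ let $H(e)=\{h\in G\mid e\in hW\}$. If
$h\in H(e)$, then $e$ covers $hI$, and we call $ho_0,\ldots,ho_4$ \emph{points of $e$}. By
Lemma~\ref{lem:sep}, the points of $e$ are at least $D$ apart. They have distance at least
$L/2-7\nu-2D>D$ from $x$ and $y$. We order them by their shadows. Since these are at least
$D-4\nu>8\nu$ apart, this is the order of increasing distance from $x$, and also that of
decreasing distance from $y$. Shadows change distances by at most $4\nu$, so the five
points of one $h$ appear in their natural order or its reverse. No other point comes
between them, because $5D-4\nu>2(2D+4\nu)$.

Call the pairs $\{ho_r,ho_s\}$ with $h\in H(e)$ the \emph{gaps} of $e$. List them in order
as $p_1,q_1,\ldots,p_k,q_k$, and put
\begin{equation}\label{eq:val}
\val(e)=(x^{-1}p_1)(q_1^{-1}p_2)\cdots(q_k^{-1}y)
       =x^{-1}\,(p_1q_1^{-1})\cdots(p_kq_k^{-1})\,y .
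\end{equation}
For $k=0$ this is $x^{-1}y$. The value does not change when $e$ is translated, and it is
inverted when $e$ is reversed. Define $\sigma'(X)=\val(\gamma_X)$.

\emph{Equations are preserved.} Consider a triangle with corners $x,y,z$. Each translate
$hW$ contains none or exactly two of its sides. In the second case assign the points and
the gap of $h$ to the corner between these two sides. Let $v$ and $w$ be the shadows on
$[x,y]$ of points assigned to $x$ and to $y$, respectively. Then $v$ is within $4\nu$ of
$[x,z]$, and $w$ is within $4\nu$ of $[y,z]$. Lemma~\ref{lem:gromov}(a) gives
\[
d(x,v)\leq(y|z)_x+4\nu\leq d(x,w)+8\nu .
\]
As $d(v,w)>8\nu$, the shadow $v$ comes before $w$. So on $[x,y]$ all gaps of $x$ precede all
gaps of $y$. Moreover, the gaps of $x$ appear in the same order on both sides which leave
$x$, namely by distance from $x$. Let $U_x$ be the product of their factors $p_iq_i^{-1}$ in
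this order, and define $U_y$ and $U_z$ likewise. By (\ref{eq:val}), the three sides have
the values
\[
x^{-1}U_xU_y^{-1}y,\qquad y^{-1}U_yU_z^{-1}z,\qquad z^{-1}U_zU_x^{-1}x .
\]
Their product is $1$.

\emph{Constraints are preserved.} A side of length at most $1$ has no gaps, so constants
keep their values. For the inequalities we show that $\val(e)\neq1$ if $k\geq1$. The points
of $e$ split $x^{-1}y$ into factors $g$ with $d(1,g)\geq D$. Consecutive factors satisfy
$\can g{g'}\le6\nu$, because the corresponding Gromov product of shadows is $0$. We obtain
$\val(e)$ by omitting the factors inside gaps. The new pairs of neighbors are
$u_r,u_{s+1}$ or $u_{s+1}^{-1},u_r^{-1}$, and their cancellation is at most $8\nu$. So
$\val(e)\ne1$ by Lemma~\ref{lem:gromov}(c).

\emph{Lengths decrease.} Apply Lemma~\ref{lem:add} at the $2k$ shadows of
$p_1,\ldots,q_k$. It follows that the $\dG$-distances between consecutive members of
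$x,p_1,q_1,\ldots,q_k,y$ add up to at most $\dG(x,y)+2k(20\nu^2+4\nu)$. Each gap contributes
at least $D=64\nu^2$ to this sum. Therefore $|\val(e)|\leq\dG(x,y)-16k\nu^2$. Since $k\geq1$
for $e\in W$, the solution $\sigma'$ is a shortening.
\end{proof}

\subsection{Compression of minimal solutions}
\begin{theorem}\label{thm:main}
Let $G$ be a torsion-free group which satisfies \textup{(A1)} and \textup{(A2)}. Let $\Phi$ be
a Boolean formula of equations over $G$, and let $\sigma$ be a minimal solution, of length
$N$. Then there is an SLP of size $\kappa\,(\nu+\Abs\Phi+\log N)^{\Oh(1)}$ such that, for all
$X\in\Omega$, the word $\eval(X)$ represents $\sigma(X)$ and has length at most
$3\eta|\sigma(X)|$. The implied constant is absolute.
\end{theorem}
\begin{proof}
Pass to the triangular system; this adds $\Oh(\log\Abs\Phi)$ to $\log N$. By
Lemma~\ref{lem:add}, the letters on the geodesics $\gamma_X$ have word length at most
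$M=N+D$. A segment which has length at most $4R$ or is periodic has cost $\Oh(R\log N)$, by
Lemma~\ref{lem:periodic}. All other segments are captured, by Lemmas~\ref{lem:track}
and~\ref{lem:short}, because $\sigma$ has no shortening. By Lemma~\ref{lem:double}, the
$\gamma_X$ belong to a program of size $\Oh(\Abs\Phi R\log^2N)$. Now apply
Lemma~\ref{lem:slp}.
\end{proof}

\begin{corollary}\label{cor:hyp}
Suppose that a Boolean formula $\Phi$ of equations over a torsion-free
$\delta$-hyperbolic group has a solution of length $N$. Then it has a solution in words over
$\Gamma$, of length at most $3N$, which is produced by an SLP of size
$(\delta+\Abs\Phi+\log N)^{\Oh(1)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} to a minimal solution, with $\Delta=\Gamma$.
\end{proof}

\begin{remark}
This contains Theorem~5.3 and Corollary~5.5 of \cite{DKM}. There the length is
$|\Sigma|^{\Oh(\delta)}N$, and the place of $\delta$ in the size bound is taken by
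$|\Sigma|^{\delta^2\log\delta}$ for systems and by $2^{2^{\Oh(\delta\log|\Sigma|)}}$ for Boolean
formulae.
\end{remark}

\section{Toral relatively hyperbolic groups}\label{sec:toral}
Let $G$ be torsion-free and hyperbolic relative to abelian subgroups $P_1,\ldots,P_k$, and let
$\Delta$ consist of $\Gamma$ and the non-trivial elements of the $P_i$. As in \cite{DKM}, this
means that geodesic triangles for $d$ are $\delta$-slim and that bounded coset penetration
(BCP) holds with some function $a(\lambda)$. An \emph{edge of} a coset $C=gP_i$ is an edge
between two vertices of $C$ with a label from $P_i$. We need only the following case of BCP.
If $u\neq v$ in $C$ are joined by a $(\lambda,0)$-quasi-geodesic without backtracking which has
no edge of $C$, then $\dG(u,v)\le a(\lambda)$. (Compare this path with the edge from $u$ to
$v$.) Put $a=a(21\delta)$, which we take to be a positive integer. It remains to verify (A1)
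and (A2).

For a given coset $C$, let $\wh x$ denote any vertex of $C$ which is nearest to $x$ in the
metric $d$. Apart from the explicit constants, the geometric statements below are standard;
see \cite{Sis} for projections and \cite[Thm.~3.26]{Osi} for (A1).

\begin{lemma}\label{lem:proj}
If a geodesic $[x,y]$ has at most one vertex in $C$, then $\dG(\wh x,\wh y)\le a$.
\end{lemma}
\begin{proof}
Call a path \emph{good} if it has no edge of $C$. It suffices to join $\wh x$ to $\wh y$ by a
good path of length at most $21\delta$. Indeed, a shortest such path is embedded, hence a
$(21\delta,0)$-quasi-geodesic. It has no backtracking, since a return to another coset could be
bypassed by one edge of that coset. So BCP applies.

The geodesics $[\wh x,x]$, $[x,y]$ and $[y,\wh y]$ are good. We claim that a good path of
length at most $4\delta+1$ joins $\wh x$ to some vertex $x'$ of $[x,y]\cup[y,\wh y]$. If
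$d(x,C)\le2\delta$, take $x'=x$. Otherwise follow $[\wh x,x]$ for $2\delta+1$ steps. The vertex
reached has distance $2\delta+1$ from $C$, and it is within $2\delta$ of another side of the
quadrilateral $\wh x,x,y,\wh y$. The connecting geodesic misses $C$, so that side is not
$[\wh y,\wh x]$. This proves the claim.

If $x'\in[y,\wh y]$, then $d(x',\wh y)=d(x',C)\le4\delta+1$, and we continue along $[y,\wh y]$.
The symmetric construction gives a vertex $y'$, and we are done in the same way unless both
$x'$ and $y'$ lie on $[x,y]$. In that case $d(x',y')\le8\delta+3$. Joining them along $[x,y]$
gives a good path of length at most $16\delta+5\leq21\delta$.
\end{proof}

\begin{lemma}\label{lem:axioms}
Conditions \textup{(A1)} and \textup{(A2)} hold with $\nu=3a\delta$, $\eta=a$ and
$\kappa=a(|\Gamma|+1)^a$.
\end{lemma}
\begin{proof}
(A1) Let $v\in[x,y]$, and let $U$ be the path formed by the other two sides. Walk from $v$ to a
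vertex $w\in U$ along a geodesic of length at most $\delta$. An edge $(c,c')$ of this geodesic
has its label in $\Gamma$, or it is an edge of a coset $C$. In the second case we may take
$\wh v=c$ and $\wh w=c'$, because $C$ has diameter $1$. For the same reason one of the segments
$[v,x]$ and $[v,y]$ has at most one vertex in $C$, say $[v,x]$. Then $\dG(c,\wh x)\le a$ by
Lemma~\ref{lem:proj}.

If $U$ misses $C$, apply that lemma to the at most two geodesics which lead from $x$ to $w$
along $U$. We obtain $\dG(c,c')\le3a$, and we walk on. If $U$ meets $C$, let $u$ be its first
vertex in $C$, seen from $x$. The same argument gives $\dG(c,u)\le3a$, and we stop at $u$. So we
reach $U$ in at most $\delta$ steps, each of $\dG$-length at most $3a$.

(A2) Let $u\in P_i=C$, and let $z_0,\ldots,z_{|u|}$ be a $\dG$-geodesic from $1$ to $u$. Then
$\dG(\wh{z_l},\wh{z_{l+1}})\le a$ for all $l$. This is trivial if both vertices lie in $C$, and
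otherwise it is Lemma~\ref{lem:proj}. Hence $u$ is a product of $|u|$ elements of $P_i$ of word
length at most $a$. There are at most $(|\Gamma|+1)^a$ such elements, and they commute. Collect
equal factors into powers and use repeated squaring.
\end{proof}

\begin{theorem}\label{thm:toral}
Suppose that a Boolean formula $\Phi$ of equations over the toral relatively hyperbolic group
$G$ has a solution of length $N$. Then it has a solution in words over $\Gamma$, of length at
most $3aN$, which is produced by an SLP of size
\[
\bigl(|\Gamma|^{a}+\delta+\Abs\Phi+\log N\bigr)^{\Oh(1)} .
\]
Here $a=a(21\delta)$, and the implied constant is absolute.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} to a minimal solution, with the constants of
Lemma~\ref{lem:axioms}.
\end{proof}

\begin{remark}
Theorem~6.3 of \cite{DKM} treats systems without inequalities. Its length bound is
$|\Sigma|^{\Oh(\delta a(50\delta))}N$, and the group enters its size bound through
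$|\Sigma|^{q(\delta a(\delta^3))}$, where $q$ is a polynomial. In the proof given there, $\delta^3$
stands for a constant of that order, so we compare the bounds with the normalization
$\delta\geq5$. A BCP constant for $\lambda$ is also one for all smaller values. Hence we may take
$a\le a(50\delta)$ and $a\le a(\delta^3)$, and Theorem~\ref{thm:toral} gives both bounds.
\end{remark}

\end{document}
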